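\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\title{A convergent matrix model for the simple singularities of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Alexandrov--Milanov two-matrix integral, taken over shifted and rotated Hermitian cycles, converges and is the Borel sum of the total descendant potential of the $D_N$ singularity in Miwa variables. This confirms their conjecture that the integral is strongly asymptotically developable. The error estimates have the optimal Gevrey order and are independent of the sizes of the matrices. We also classify the eigenvalue contours and the sectors for which the integral is a Borel sum.
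\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's matrix integral \cite{K} is both a generating series of intersection numbers on $\overline{\mathcal M}_{g,n}$ and a convergent integral. Its analytic side was studied by Bertola and Cafasso \cite{BC}. Using a $2\times2$ Riemann--Hilbert problem, they described its Stokes phenomenon and certain limits of infinite size.

Alexandrov and Milanov \cite{AM} found a Kontsevich-type model for the simple singularities of type $D$. Their theorem is an identity of formal series, and the integral in it diverges. They conjectured that on suitable cycles the integral is analytic and has the tau-function as its strong asymptotic expansion in the sense of Majima \cite{Ma}. The obstacle that they point out is the pole of the interaction term (see \cite{AM}, the discussion after Theorem 1.2, and Remark 4.3). More recent work on Kontsevich-type models treats type $A$ \cite{GJYZ} and orbifold lines \cite{AHY}. To our knowledge the conjecture has remained open.

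We prove the conjecture in a stronger form. A matrix integral of fixed size sees only finitely many independent times, so it is important to have estimates that survive when the size grows. Ours do. We now state the results.

\subsection{The formal matrix model}

Fix $N\geq3$ and put
\[
h:=2N-2,\qquad n:=h+1,\qquad h_1:=h,\qquad h_2:=2,\qquad \ii:=\sqrt{-1}.
\]
Let $\tau$ be the tau-function of the $(h,2)$-reduction of the 2-component BKP hierarchy specified by the string equation as in \cite[Theorem 1.1]{AM}, with $\tau(0)=1$. It is a formal series in the times $t_{a,m}$, where $a=1,2$ and $m>0$ is odd. After a rescaling of the times it becomes the total descendant potential of the $D_N$ singularity (see \cite{CM} and \cite[Section 2]{AM}). Given $Z_a=\diag(z_{a,1},\dots,z_{a,N_a})$, we write $\tau(Z_1,Z_2)$ for the result of the Miwa substitution
\[
t_{a,m}=-\frac2m\Tr Z_a^{-m}.
\]

Let $\gamma$ be a contour equipped with a branch of $\sqrt x$, and let $\cH_M(\gamma)$ be the set of normal $M\times M$ matrices with eigenvalues on $\gamma$. The measure $[dX]/\sqrt{\det(X\otimes I+I\otimes X)}$ of \cite{AM} is given by
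\begin{equation}\label{measure}
\int_{\cH_M(\gamma)}\widetilde{[dX]}\,f(X):=\int_{U(M)}[dU]\int_{\gamma^M}f\big(U\diag(x)U^\dagger\big)\prod_{i<j}\frac{(x_i-x_j)^2}{x_i+x_j}\prod_i\frac{dx_i}{\sqrt{2x_i}},
\end{equation}
where $[dU]$ is the Haar probability measure. Put
\[
V(x):=\frac{\ii^hx^n}{n},\qquad W(x,\lambda):=V(x)-x\lambda,\qquad
S(X,Y):=\det\frac{X\otimes I-I\otimes Y}{X\otimes I+I\otimes Y}.
\]
The integral that we study is
\begin{equation}\label{Z}
\cZ(Z_1,Z_2):=\frac{e^{\frac{\ii h}{n}\Tr Z_1^n}}{\cN}\int_{\cH_{N_1}(\gamma_1)}\widetilde{[dX]}\,e^{\Tr W(X,Z_1^h)}\int_{\cH_{N_2}(\gamma_2)}\widetilde{[dY]}\,e^{\Tr W(Y,Z_2^2)}S(X,Y).
\end{equation}
Here, with $\Delta(x):=\prod_{i<j}(x_j-x_i)$,
\begin{align*}
\frac1\cN&:=\frac{\Delta(Z_1^h)\Delta(Z_2^2)}{\Delta^*}\prod_{i=1}^{N_1}\frac{-\ii\sqrt h\,z_{1,i}^{h/2}}{\sqrt\pi\;i!}\prod_{i=1}^{N_2}\frac{\sqrt2\,z_{2,i}}{\sqrt\pi\;i!},\\
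\Delta^*&:=\prod_{i<j}\frac{z_{1,i}-z_{1,j}}{z_{1,i}+z_{1,j}}\prod_{i<j}\frac{z_{2,j}-z_{2,i}}{z_{2,j}+z_{2,i}}.
\end{align*}
Note that $1/\cN$ is a polynomial. Up to a numerical factor, $\cN$ is the normalization used in \cite{AM}.

Theorem 1.2 of \cite{AM} identifies the formal steepest descent expansion of \eqref{Z} with $\tau(Z_1,Z_2)$ when $N_1+N_2$ is even and
\[
\gamma_1=e^{\frac{(h+2)\pi\ii}{2n}}\RR,\qquad\gamma_2=\RR_{>0},\qquad\arg z_{1,i}=\frac{\pi}{2n},\qquad\arg z_{2,i}=0.
\]
The integral diverges because $V\to+\infty$ at one end of this line.

\subsection{Analytic matrix model}

Our sectors have vertex $0$, are unbounded, and do not contain the vertex. We use the coordinates $u_{a,i}:=1/z_{a,i}$ and give $u_{a,i}$ the weight $d_a$, where
\[
d_1:=1,\qquad d_2:=h/2,\qquad k_a:=n/d_a.
\]
For a multi-index $\alpha$, let $\wt\alpha$ be the weight of $u^\alpha$. For a formal series $f$, let $f_{<m}$ be its part of weight less than $m$. A holomorphic function on a product of open sectors is called \emph{Gevrey} if, on every product of closed subsectors and for bounded $u$, it satisfies
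\begin{equation}\label{gevrey}
|\partial_u^\alpha f|\leq C^{|\alpha|+1}\,|\alpha|!\,\big((\wt\alpha)!\big)^{1/n}\qquad\text{for all }\alpha
\end{equation}
with some constant $C$. Such a function has a Taylor series at $u=0$.

\begin{theorem}\label{t1}
Let
\[
\gamma_1=e^{\frac{\pi\ii}{n}}(1+\ii\RR),\qquad\gamma_2=e^{\frac{(h-2)\pi\ii}{2n}}\RR_{>0},
\]
oriented by the real parameter and equipped with the principal branch of $\sqrt x$. Let
\[
\Sigma_1=\Big\{-\frac{\pi}{hn}<\arg z<\frac\pi n\Big\},\qquad\Sigma_2=\Big\{-\frac{h\pi}{2n}<\arg z<\frac\pi n\Big\},
\]
and let $T_a\subset\Sigma_a$ be closed subsectors.

a) For all $N_1,N_2\geq0$ the integral \eqref{Z} converges absolutely, and $\cZ$ is an entire function of the $z_{a,i}$.

b) The function $\cZ$ is strongly asymptotically developable in $\Sigma_1^{N_1}\times\Sigma_2^{N_2}$. It is the unique Gevrey function there with Taylor series $\tau(Z_1,Z_2)$. As one eigenvalue $z_{a,i}$ tends to $\infty$ in $T_a$, it tends to the integral of smaller size in which this eigenvalue is omitted.

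c) For every $r>0$ there is a constant $C$, independent of $N_1$ and $N_2$, with the following property. If $z_{a,i}\in T_a$ for all $a,i$ and $|t_{1,1}|,|t_{2,1}|\leq r$, then $\cZ$ satisfies \eqref{gevrey}, and for all $m\geq0$
\begin{equation}\label{remainder}
\big|\cZ-\tau(Z_1,Z_2)_{<m}\big|\leq C^{m+1}(m!)^{1/n}\big(|t_{1,1}|+|t_{2,1}|^{2/h}\big)^m.
\end{equation}

d) Consider a sequence of pairs $(Z_1,Z_2)$ of arbitrary sizes with $z_{a,i}\in T_a$. If every time $t_{a,m}$ converges along the sequence, then so does $\cZ$. Its limit depends only on the limits of the times.
\end{theorem}

Thus the model is still Hermitian: $X=e^{\pi\ii/n}(I+\ii H)$ with $H$ Hermitian, and $Y$ is a fixed phase times a positive definite matrix. Both rays of \cite{AM} lie in the corresponding sectors. The opening of $\Sigma_a$ exceeds $\pi/k_a$, so part b) says that $\cZ$ is the \emph{Borel sum} of $\tau(Z_1,Z_2)$.

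\subsection{Other integration cycles}

The potential $V$ is negative on the rays
\[
R_j:=e^{\ii\theta_j}\RR_{>0},\qquad\theta_j:=\frac{(h+2+4j)\pi}{2n},\qquad j\in\ZZ.
\]
We orient $R_j$ outwards and put $\sqrt x=|x|^{1/2}e^{\ii\theta_j/2}$ on it, so that integration over $R_{j+n}$ is minus integration over $R_j$. A \emph{chain} is a complex linear combination of these rays. Formula \eqref{measure} extends to chains by multilinearity.

Let $\epsilon=\pm1$, and let $j_0,j_1,j_2$ be integers with $j_0\neq j_1$ whose pairwise differences are at most $h/2$ in absolute value. Geometrically, the three rays lie in an open half-plane. We then call the pair
\[
\gamma_1=(-1)^{j_0}(R_{j_0}-R_{j_1}),\qquad\gamma_2=\epsilon R_{j_2}
\]
\emph{admissible}; the signs are coefficients of chains. Write $j_1-j_0=\pm m$ with $m>0$. The sectors of the pair are
\begin{equation}\label{sectors}
\begin{aligned}
\Sigma_1&:=\Big\{0<\pm\big(\arg(\ii z)-\theta_{j_0}\big)+\frac{\pi m}{hn}<(1+\delta_{m,1})\frac\pi h\Big\},\\
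\Sigma_2&:=\Big\{\big|\arg(\epsilon z)+\tfrac12\theta_{j_2}\big|<\frac{(h+2)\pi}{4n}\Big\}.
\end{aligned}
\end{equation}
The opening of $\Sigma_a$ lies strictly between $\pi/k_a$ and $\pi$.

\begin{theorem}\label{t2}
a) The conclusions of Theorem \ref{t1} hold for every admissible pair and its sectors. Given any two rays in the $z$-plane, there is an admissible pair for which the first lies in $\Sigma_1$ and the second in $\Sigma_2$.

b) Conversely, let $\gamma_1,\gamma_2$ be chains, and let $\Sigma_a'$ be open sectors of opening greater than $\pi/k_a$. Suppose that for $N_1,N_2\leq1$ the function $\cZ$ is Gevrey on $(\Sigma_1')^{N_1}\times(\Sigma_2')^{N_2}$ with Taylor series $\tau(Z_1,Z_2)$. Then the pair is admissible and $\Sigma_a'\subset\Sigma_a$.

c) The exponent $1/n$ in \eqref{gevrey} cannot be lowered, either for $(N_1,N_2)=(1,0)$ or for $(N_1,N_2)=(0,1)$.
\end{theorem}

\subsection{Organization of the paper}

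In Section \ref{sec:pf} we recall the formal results of \cite{AM} and, following that paper, reduce \eqref{Z} to a Pfaffian of double integrals. We then remove the pole from the double integrals by a formula of Christoffel--Darboux type. In Section \ref{sec:as} we use this formula to obtain Gevrey estimates for the entries of the Pfaffian. In Section \ref{sec:un} we rewrite $\cZ$ as a Fredholm Pfaffian on a space that does not depend on $N_1,N_2$, and we prove Theorem \ref{t1} for all admissible pairs. Section \ref{sec:cl} completes the proof of Theorem \ref{t2}. The last section contains an example and some comments.

\section{Matrix integral and Pfaffians}\label{sec:pf}

We list the eigenvalues of $Z_1$, followed by those of $Z_2$, as $z_1,\dots,z_M$, where $M=N_1+N_2$. We put $a_i=1$ for $i\leq N_1$ and $a_i=2$ otherwise.

\subsection{Formal two-point functions}

Let $\widehat\Psi_1(z):=\tau(z,\emptyset)$ and $\widehat\Psi_2(z):=\tau(\emptyset,z)$. Put
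\[
F^0_{11}(z,w):=\frac{z-w}{z+w},\qquad F^0_{22}:=-F^0_{11},\qquad F^0_{12}=F^0_{21}:=0,
\]
and
\begin{gather*}
\widehat F_{11}:=F^0_{11}\,\tau(\diag(z,w),\emptyset),\qquad\widehat F_{22}:=F^0_{22}\,\tau(\emptyset,\diag(z,w)),\\
\widehat F_{12}(z,w)=-\widehat F_{21}(w,z):=\tau(z,w).
\end{gather*}
In the notation of \cite{AM}, $\widehat F_{1b}=2\tilde\phi_{1,b}$ and $\widehat F_{22}=-2\tilde\phi_{2,2}$. The Kac--Schwarz operators are
\[
A_1:=-\ii z+z^{-h}\Big(\frac zh\partial_z-\frac12\Big),\qquad A_2:=\frac1{2z^2}(z\partial_z-1).
\]
A second subscript will indicate the variable on which they act. The following is all that our proofs use about $\tau$.

\begin{proposition}[Alexandrov--Milanov]\label{formal}
a) The series $\widehat\Psi_a$ is the unique element of $1+z^{-1}\CC[[z^{-1}]]$ annihilated by $z^{h_a}A_a+\frac12-\ii^hA_a^n$.

b) We have $\widehat G_{ab}:=\widehat F_{ab}-F^0_{ab}\in\CC[[z^{-1},w^{-1}]]$. If $N_1$ and $N_2$ are even, then
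\[
\Delta^*\,\tau(Z_1,Z_2)=\Pf\big(\widehat F_{a_ia_j}(z_i,z_j)\big).
\]

c) After expansion in powers of $z^{-1}$,
\[
\widehat F_{1b}(z,w)=\Big(1+2\sum_{k\geq1}(-1)^kA_{1,z}^{-k}A_{b,w}^k\Big)\widehat\Psi_1(z)\widehat\Psi_b(w).
\]
Moreover, $\widehat F_{22}=\exp\big(V(-A_{2,z})+V(-A_{2,w})\big)F^0_{22}$.
\end{proposition}

In \cite{AM}, part a) is Lemma 4.2, part b) is Propositions 3.3 and 3.5, and part c) is Proposition 5.4 and Corollary 5.5.

\subsection{Reduction to double integrals}

Define
\[
d\mu_1(x,z):=-\ii\sqrt{\frac h{2\pi}}\,z^{h/2}e^{\frac{\ii h}nz^n+W(x,z^h)}\frac{dx}{\sqrt x},\qquad
d\mu_2(x,z):=\frac z{\sqrt\pi}\,e^{W(x,z^2)}\frac{dx}{\sqrt x}.
\]
Differentiation gives
\begin{equation}\label{Ax}
A_a\,d\mu_a(x,z)=-x\,d\mu_a(x,z).
\end{equation}
The analytic counterparts of $\widehat\Psi_a$ and $\widehat F_{ab}$ are
\[
\Psi_a(z):=\int_{\gamma_a}d\mu_a(x,z),\qquad F_{ab}(z,w):=\iint_{\gamma_a\times\gamma_b}\frac{x-y}{x+y}\,d\mu_a(x,z)\,d\mu_b(y,w).
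\]
Let $F$ be the skew-symmetric matrix with entries $F_{a_ia_j}(z_i,z_j)$, and let $F^{(i)}$ be $F$ without its $i$-th row and column.

\begin{lemma}\label{reduction}
Let $\gamma_1,\gamma_2$ be chains or the contours of Theorem \ref{t1}.

a) The integral \eqref{Z} converges absolutely, and $\cZ$ is entire.

b) If $M$ is even, then $\Delta^*\cZ=\Pf F$. If $M$ is odd, then $\Delta^*\cZ=\sum_i(-1)^{i-1}\Psi_{a_i}(z_i)\Pf F^{(i)}$.

c) The contours of Theorem \ref{t1} give the same function $\cZ$ as the admissible pair with $(j_0,j_1,j_2)=(0,-h/2,-1)$ and $\epsilon=1$. The sectors of this pair are those of Theorem \ref{t1}.
\end{lemma}

\begin{proof}
a) Since $n$ is odd, no two rays $R_j$ are opposite. Hence $(x-y)/(x+y)$ is bounded on their union, where $V(x)=-|x|^n/n$.

Let $\ell=e^{\pi\ii/n}(1+\ii\RR)$ and $\Pi=\{\re(e^{-\pi\ii/n}x)>0\}$. The half-plane $\Pi$ contains $\ell$ and $R_{-h/2},\dots,R_0$. For $x\in\ell$ and $y\in\Pi$ we have $|x+y|\geq1$. Also $\re V(e^{\pi\ii/n}(1+\ii s))=-s^h+O(s^{h-2})$.

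In both cases the source terms are bounded by $\exp(C\sum|x_i|)$, locally uniformly in $Z_1,Z_2$, and the claim follows.

b) We run the computation of \cite[Section 5.4]{AM} backwards. The Harish-Chandra--Itzykson--Zuber formula for matrices of size $p$ reads
\[
\int_{U(p)}[dU]\,e^{-\Tr(U\diag(x)U^\dagger\diag(\lambda))}=\prod_{i=1}^{p-1}i!\;\frac{\det(e^{-x_i\lambda_j})}{\prod_{i<j}(x_i-x_j)\,\Delta(\lambda)}.
\]
Apply it to $X$ and $Y$. By skew-symmetry, all terms of each determinant contribute equally, and we get
\[
\Delta^*\cZ=\int\prod_{1\leq i<j\leq M}\frac{x_i-x_j}{x_i+x_j}\prod_{i=1}^Md\mu_{a_i}(x_i,z_i).
\]
For even $M$, Schur's identity says that the first product is $\Pf\big(\frac{x_i-x_j}{x_i+x_j}\big)$, and we integrate it term by term. For odd $M$, use Schur's identity with an extra variable $x_0\to\infty$ and expand along its row.

c) By b), it suffices to show that $\ell$ can be replaced with $R_0-R_{-h/2}$ in $\Psi_1$ and $F_{1b}$. For fixed $y\in\Pi$, the integrands are holomorphic in $x\in\Pi$ and are $O(|x|^{-1/2})$ at $0$. Consider the arcs of a large circle $|x|=r$ joining $\ell$ to the two rays. There $\re V=-r^n\sin(n\beta)/n$, where $\beta\in[\arcsin\frac1r,\frac\pi{2n}]$ is the angle between $x$ and $\partial\Pi$. So $\re V\leq-2r^h/\pi$ on the arcs, and Cauchy's theorem applies. For $F_{11}$ we deform in $x$, exchange the integrations, and deform in $y$. The last statement is read off from \eqref{sectors}.
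\end{proof}

\subsection{A Christoffel--Darboux formula}

Since $n$ is odd, $P(x,y):=\ii^h(x^n+y^n)/(x+y)$ is a polynomial of degree $h$. Define a bilinear form on chains by
\[
(R_j|R_l):=\begin{cases}1&\text{if }|j-l|\leq h/2,\\-1&\text{if }h/2<|j-l|\leq h.\end{cases}
\]

\begin{lemma}\label{CD}
For all chains $\gamma,\gamma'$ and all $\lambda,\lambda'\in\CC$,
\[
\iint_{\gamma\times\gamma'}\Big((\lambda-\lambda')\frac{x-y}{x+y}-2P(x,y)+\lambda+\lambda'\Big)e^{W(x,\lambda)+W(y,\lambda')}\frac{dx\,dy}{\sqrt x\sqrt y}=2\pi\,(\gamma|\gamma').
\]
\end{lemma}

\begin{proof}
Let $\gamma=R_j$ and $\gamma'=R_l$. The expression in brackets equals
\[
-\frac2{x+y}(x\partial_x+y\partial_y)\big(W(x,\lambda)+W(y,\lambda')\big).
\]
Substitute $y=tx$, where $\arg t=2\pi(l-j)/n$. The integral becomes
\[
-2\int\frac{dt}{(1+t)\sqrt t}\int_{R_j}\partial_x\,e^{W(x,\lambda)+W(tx,\lambda')}\,dx=2\int\frac{dt}{(1+t)\sqrt t}.
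\]
This is $2\pi$ if $|\arg t|<\pi$, and $-2\pi$ if $\pi<|\arg t|<2\pi$.
\end{proof}

For an admissible pair, $(\gamma_1|\gamma_1)=(\gamma_1|\gamma_2)=0$ and $(\gamma_2|\gamma_2)=1$. Using \eqref{Ax} we obtain
\begin{equation}\label{CD2}
(z^{h_a}-w^{h_b})F_{ab}=\big(2P(A_{a,z},A_{b,w})-z^{h_a}-w^{h_b}\big)\Psi_a(z)\Psi_b(w)+2\delta_{a,2}\delta_{b,2}\,zw.
\end{equation}

\section{Asymptotics of the Pfaffian entries}\label{sec:as}

In this section and the next we fix an admissible pair. The letters $C$ and $c$ denote positive constants whose values may change.

\subsection{Gevrey functions}

Gevrey functions form an algebra closed under $\partial_u$. Within closed subsectors, their derivatives extend continuously to the points where some coordinates $u_i$ vanish. Taking the Taylor series commutes with products and derivatives. We use three standard facts; see \cite{HS} for the first and \cite[Chapter 4]{Ba} for the others.
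\begin{itemize}
\item[(G1)] A holomorphic function is strongly asymptotically developable if and only if each of its $u$-derivatives is bounded on every product of closed subsectors for bounded $u$.
\item[(G2)] A function of one variable of weight $d_a$ is Gevrey if and only if it has an asymptotic expansion whose $m$-th remainder is at most $C^{m+1}(m!)^{1/k_a}|u|^m$ on closed subsectors near $u=0$. In particular, a function which is $O(e^{-c|u|^{-k_a}})$ on closed subsectors is Gevrey with zero Taylor series.
\item[(G3)] (Watson's lemma.) If the sector has opening greater than $\pi/k_a$, then such a Gevrey function is determined by its Taylor series.
\end{itemize}

In the next two lemmas, $u$ and $v$ have weights $d_a$ and $d_b$, and $\rho:=|u|^{1/d_a}+|v|^{1/d_b}$.

\begin{lemma}\label{taylor}
Suppose that $H(u,v)$ satisfies \eqref{gevrey} on a product of two bounded convex sectors, or segments, with vertex $0$. Let $\widehat H$ be its Taylor series. If $s:=m-d_ai-d_bj\geq0$, then
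\[
\big|\partial_u^i\partial_v^j(H-\widehat H_{<m})\big|\leq C_1^{m+1}\,i!\,j!\,(m!)^{1/n}\rho^s.
\]
Here $C_1$ depends only on $h$, the radii, and the constant in \eqref{gevrey}.
\end{lemma}

\begin{proof}
Expand $\partial_u^i\partial_v^jH$ in $u$ by Taylor's formula, with remainder of order $\lceil s/d_a\rceil$. Then expand the coefficient of each $u^k$ in $v$, with remainder of order $\lceil(s-d_ak)/d_b\rceil$. The polynomial terms add up to $\partial_u^i\partial_v^j\widehat H_{<m}$. There are at most $m+1$ remainders, each bounded by
\[
\frac{\sup|\partial_u^{i+k}\partial_v^{j+l}H|}{k!\,l!}\,\rho^{d_ak+d_bl}\qquad\text{for some $k,l$ with }s\leq d_ak+d_bl\leq s+h.
\]
Now use \eqref{gevrey}, together with $(i+j+k+l)!\leq4^{m+h}i!\,j!\,k!\,l!$ and $(m+h)!\leq2^{m+h}m!\,h!$.
\end{proof}

\begin{lemma}\label{division}
Let $q:=v^{h_b}-u^{h_a}$, and let $G$ be holomorphic on a product of two open sectors of opening less than $\pi$. Suppose that $H:=qG$ is Gevrey with Taylor series $q\widehat G$, where $\widehat G\in\CC[[u,v]]$. Then $G$ is Gevrey with Taylor series $\widehat G$.
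\end{lemma}

\begin{proof}
Put $m=d_ai+d_bj$. The polynomial $q$ is homogeneous of weight $h$, and $\partial_u^i\partial_v^j\widehat G_{<m}=0$. Hence
\[
\partial_u^i\partial_v^jG=\partial_u^i\partial_v^j\big(q^{-1}(H-\widehat H_{<m+h})\big).
\]
Fix $c>0$. On the set $|q|\geq c\rho^h$, Cauchy's inequalities on a bidisc with radii proportional to $\rho^{d_a}$ and $\rho^{d_b}$ give
\[
|\partial_u^k\partial_v^lq^{-1}|\leq C^{k+l+1}k!\,l!\,\rho^{-h-d_ak-d_bl}.
\]
Apply the Leibniz rule and Lemma \ref{taylor}. The powers of $\rho$ cancel, so on this set, within bounded closed subsectors,
\begin{equation}\label{Gbound}
|\partial_u^i\partial_v^jG|\leq C^{m+1}i!\,j!\,(m!)^{1/n}.
\end{equation}

For the remaining points, choose a small $\delta>0$ such that the discs $|v'-v|\leq\delta|v|$ stay in a slightly larger closed subsector, and take $c$ much smaller than $\delta$. If $|q(u,v)|<c\rho^h$, then $|v|^{h_b}$ is comparable to $\rho^h$. On the boundary of the disc we have $|(v')^{h_b}-v^{h_b}|\geq\delta|v|^{h_b}$, and therefore $|q(u,v')|\geq c\rho(u,v')^h$. So \eqref{Gbound} holds on the boundary, and by the maximum principle it holds at $(u,v)$. Thus $G$ is Gevrey. Its Taylor series is $\widehat G$ because $\CC[[u,v]]$ has no zero divisors.
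\end{proof}

\subsection{Wave function}

Put
\[
\phi_j(\lambda):=\int_{\arg\xi=2\pi j/n}e^{-\xi^n/n+\lambda\xi}\frac{d\xi}{\sqrt\xi},\qquad\chi_j:=\phi_j-\phi_{j+1},\qquad E(\zeta):=\sqrt{\frac{2\pi}h}\,\zeta^{-h/2}e^{\frac hn\zeta^n},
\]
and write $\psi:=n\arg\zeta$. The asymptotics of these functions are classical (cf.\ \cite{Wr}). We include a proof because we need Gevrey bounds in precise sectors.

\begin{lemma}\label{basic}
The following functions are Gevrey and tend to $1$ at infinity:

a) $\pi^{-1/2}\zeta\,\phi_0(-\zeta^2)$ for $|\arg\zeta|<\frac{(h+2)\pi}{4n}$, with $1/\zeta$ of weight $d_2$;

b) $\phi_0(\zeta^h)/E(\zeta)$ for $|\psi|<\frac\pi2$, with $1/\zeta$ of weight $d_1$;

c) $\chi_0(\zeta^h)/E(\zeta)$ for $-\frac\pi h<\psi<2\pi+\frac\pi h$, with $1/\zeta$ of weight $d_1$.
\end{lemma}

\begin{proof}
a) For $\zeta$ in a closed subsector, rotate the ray of integration within $|\arg\xi|<\frac\pi{2n}$ so that $\re(\zeta^2\xi)\geq c|\zeta^2\xi|$. Since $\re\xi^n\geq0$, the $m$-th Taylor remainder of $e^{-\xi^n/n}$ is at most $|\xi|^{nm}/m!$. It contributes at most
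\[
C^{m+1}\frac{\Gamma(nm+\frac12)}{m!}|\zeta|^{-2nm}\leq C_1^{m+1}\big((2nm)!\big)^{1/k_2}|\zeta|^{-2nm},
\]
and (G2) applies.

b) Let $p(s):=s^n/n-s+h/n$. Rotating the ray to $\zeta\RR_{>0}$ and putting $\xi=\zeta s$, we write $\phi_0(\zeta^h)$ as
\begin{equation}\label{laplace}
\zeta^{1/2}e^{\frac hn\zeta^n}\int_\Gamma e^{-\zeta^np(s)}\frac{ds}{\sqrt s}
\end{equation}
with $\Gamma=\RR_{>0}$. On $[0,\infty)$ the polynomial $p$ is positive except for a double zero at $s=1$, where $p''=h$. In the variable $t=p(s)$, a neighborhood of $s=1$ contributes the truncated Laplace transform of $t^{-1/2}$ times a convergent power series. Relative to the leading term, its $m$-th remainder is at most $C^{m+1}m!\,|\zeta|^{-nm}$. The rest of $\Gamma$ contributes $O(e^{-c|\zeta|^n})$ to the integral. Again (G2) applies.

c) The critical values of $p$ are $\frac hn(1-\eta)$ with $\eta^h=1$. The non-zero ones, and also $p(0)$, lie in $|\arg t|\leq\frac\pi2-\frac\pi h$. So for $|\vartheta-\pi|<\frac\pi2+\frac\pi h$, the two lifts of the ray $e^{-\ii\vartheta}\RR_{\geq0}$ starting at $s=1$ form a curve $\Gamma_\vartheta$ which avoids $0$ and depends continuously on $\vartheta$. The curve $\Gamma_\pi$ is
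\[
|s|^h=\frac{n\sin\varphi}{\sin n\varphi},\qquad\varphi=\arg s\in\Big(-\frac\pi n,\frac\pi n\Big),
\]
and we orient it downwards. For $\psi=\pi$, the curve $\zeta\Gamma_\pi$ runs from the direction $2\pi/n$ to the direction $0$. Thus $\chi_0(\zeta^h)$ equals \eqref{laplace} with $\Gamma=\Gamma_\pi$, and its leading term is $E(\zeta)$.

In the variable $t$ this is the Laplace transform of an algebraic function. Rotating the ray, we see that the formula holds with $\Gamma=\Gamma_\vartheta$ whenever $|\psi-\vartheta|<\frac\pi2$. We conclude as in b).
\end{proof}

The sectors in a) and b), viewed in the plane of the argument of $\phi_0$, are complementary up to two rays.

\begin{proposition}\label{one}
The function $\Psi_a$ is Gevrey on $\Sigma_a$ with Taylor series $\widehat\Psi_a$. It is unbounded on every ray that is outside the closure of $\Sigma_a$ and close enough to it.
\end{proposition}

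\begin{proof}
We have $\Psi_2(z)=\pi^{-1/2}\zeta\phi_0(-\zeta^2)$ with $\zeta=\epsilon e^{\ii\theta_{j_2}/2}z$. By Lemma \ref{basic} a) and b), it is Gevrey on $\Sigma_2$ with limit $1$, and it grows exponentially just outside.

For $a=1$, the substitutions $x=e^{\ii\theta_{j_0}}\xi$ and $\ii z=e^{\ii\theta_{j_0}}\zeta$ give
\[
\Psi_1(z)=(\phi_0-\phi_{j_1-j_0})(\zeta^h)/E(\zeta).
\]
By complex conjugation we may assume that $j_1-j_0=m>0$. For $m\geq2$ the sector $\Sigma_1$ is $-\frac{\pi m}h<\psi<\pi-\frac{\pi(m-1)}h$. For $m=1$ it is the sector of Lemma \ref{basic} c).

Since $\phi_j(\lambda)=e^{\pi\ii j/n}\phi_0(e^{2\pi\ii j/n}\lambda)$, raising the index by $j$ amounts to adding $2\pi j/h$ to $\psi$. Let $1\leq j<h/2$. By Lemma \ref{basic} c),
\[
\log\big|\chi_j(\zeta^h)/E(\zeta)\big|=-\frac{2h}n|\zeta|^n\sin\frac{\pi j}h\,\sin\Big(\psi+\frac{\pi j}h\Big)+o(1)
\]
for $\psi$ in a neighborhood of $[-\frac{\pi j}h,\pi-\frac{\pi j}h]$. So $\chi_j/E$ is exponentially small inside this interval and exponentially large just outside it. By Lemma \ref{basic} a), $\phi_{h/2}/E$ is exponentially small for $|\psi|<\frac\pi2$. Now use the two decompositions
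\[
\phi_0-\phi_m=\phi_0-\sum_{j=m}^{h/2-1}\chi_j-\phi_{h/2},\qquad\phi_0-\phi_m=\chi_0+\sum_{j=1}^{m-1}\chi_j.
\]
The first shows that $\Psi_1$ is Gevrey with limit $1$ for $-\frac{\pi m}h<\psi<\frac\pi2$. The second shows the same on the part $\psi>0$ of $\Sigma_1$.

Consider a ray just below the lower edge of $\Sigma_1$. If $m<h/2$, then $\chi_m/E$ is the only unbounded term of the first decomposition. If $m=h/2$, then $\phi_0$ and $E$ are bounded, while $\phi_{h/2}$ is exponentially large by Lemma \ref{basic} b). Just above the upper edge, if $m\geq2$, then $\chi_{m-1}/E$ is the only unbounded term of the second decomposition. If $m=1$, the reflection exchanging the two rays shows that $|\Psi_1|$ is invariant under $\psi\mapsto2\pi-\psi$, which exchanges the two edges.

Finally, $\int_{\gamma_a}d\big(\sqrt x\,e^{W(x,z^{h_a})}\big)=0$. By \eqref{Ax}, this is the differential equation of Proposition \ref{formal} a) for $\Psi_a$. Hence the Taylor series of $\Psi_a$ is $\widehat\Psi_a$.
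\end{proof}

\subsection{Double integrals}

\begin{proposition}\label{two}
The function $G_{ab}:=F_{ab}-F^0_{ab}$ is Gevrey on $\Sigma_a\times\Sigma_b$ with Taylor series $\widehat G_{ab}$. Moreover, within closed subsectors,
\begin{equation}\label{limits}
\lim_{z\to\infty}F_{1b}(z,w)=\Psi_b(w),\qquad\lim_{w\to\infty}F_{a2}(z,w)=\Psi_a(z).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $a\leq b$. Put $u=1/z$ and $v=1/w$. By Proposition \ref{one}, the functions $u^kA_1^k\Psi_1$ and $A_2^k\Psi_2$ are Gevrey, and the former tends to $(-\ii)^k$. The limits \eqref{limits} follow from this and \eqref{CD2}.

Multiplying \eqref{CD2} by $u^{h_a}v^{h_b}$, we see that $qF_{ab}$ is Gevrey, where $q=v^{h_b}-u^{h_a}$. Let $\widehat H$ be its Taylor series. The product $qF^0_{ab}$ is a polynomial, and $G_{ab}$ is holomorphic on $\Sigma_a\times\Sigma_b$ because the openings are less than $\pi$. By Lemma \ref{division}, it remains to prove that $\widehat H=q\widehat F_{ab}$.

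Suppose that $a=1$. By \eqref{Ax},
\[
(A_{1,z}+A_{b,w})F_{1b}=(A_{1,z}-A_{b,w})\Psi_1(z)\Psi_b(w).
\]
Clear the denominators and take Taylor series. We find that $\widehat H/q\in\CC((v))((u))$ satisfies the same equation with $\widehat\Psi$ in place of $\Psi$. So does $\widehat F_{1b}$, because the sum in Proposition \ref{formal} c) telescopes. The operator $A_{1,z}+A_{b,w}$ is injective on $\CC((v))((u))$, since it multiplies the leading term in $u$ by $-\ii/u$. Therefore $\widehat H/q=\widehat F_{1b}$.

Suppose that $a=b=2$. Fix $z,w\in\Sigma_2$ such that $\re(z^2x)$ and $\re(w^2x)$ are positive on $R_{j_2}$. For such $z,w$, the proof of \eqref{CD2} also works with $V=P=0$, in which case $\Psi_2=1$. It shows that the integral defining $F_{22}$ equals $F^0_{22}$ when $V$ is replaced with $0$. Now expand $e^{V(x)+V(y)}$ as in the proof of Lemma \ref{basic} a). As $t\to+\infty$ we get
\[
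F_{22}(tz,tw)\sim\sum_{m\geq0}\frac{t^{-2nm}}{m!}\big(V(-A_{2,z})+V(-A_{2,w})\big)^mF^0_{22}(z,w).
\]
By Proposition \ref{formal} c), the homogeneous components of $\widehat H$ and $q\widehat F_{22}$ agree on an open set, so they are equal.
\end{proof}

\section{Estimates independent of the size}\label{sec:un}

The quotient $\Pf F/\Delta^*$ is hard to estimate directly, because $\Delta^*$ is very small when there are many eigenvalues. We will write $G_{ab}$ as a superposition of Cauchy kernels, for which the division can be done exactly.

Fix closed subsectors $T_a\subset\Sigma_a$ and $r>0$. Put
\[
K_a:=\{u:\ 1/u\in T_a,\ |u|\leq r\}\cup\{0\}.
\]
Choose a larger set $K_a'$ of the same form whose interior contains $K_a\setminus\{0\}$. Let $\Omega_a$ be the complement of the interior of $K_a'$ in $\PP^1\setminus\{0\}$. There is $\delta\in(0,1)$ such that
\begin{equation}\label{distance}
|\sigma-u|\geq\delta|\sigma|\qquad\text{for }\sigma\in\Omega_a\setminus\{\infty\},\ u\in K_a.
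\end{equation}
Put $e_\sigma(u):=\frac{\sigma+u}{\sigma-u}$ and $e_\infty(u):=1$.

\subsection{Integral representation of the entries}

The next lemma is a version of the Cauchy--Heine representation. The truncation in its proof is the one used for pseudoanalytic extensions (cf.\ \cite{Dy}).

\begin{lemma}\label{heine}
There are $c_0>0$ and complex measures $\nu_{ab}$ on $\Omega_a\times\Omega_b$ such that
\[
G_{ab}(1/u,1/v)=\iint e_\sigma(u)e_{\sigma'}(v)\,d\nu_{ab}(\sigma,\sigma')
\]
for all non-zero $u\in K_a$ and $v\in K_b$, and
\[
\iint\omega(\sigma)\omega(\sigma')\,|d\nu_{ab}|<\infty,\qquad\text{where }\omega(\sigma):=e^{c_0|\sigma|^{-k_a}}\text{ for }\sigma\in\Omega_a.
\]
\end{lemma}

\begin{proof}
First let $f(u)$ be holomorphic inside $K_a'$ and satisfy $|f^{(m)}|\leq C_0C^m(m!)^{1+1/k_a}$ on $K'_a$. Let $f_m$ be its Taylor coefficients at $0$. Put $r_m:=\varepsilon(m+1)^{-1/k_a}$, where $\varepsilon<r$ and $C\varepsilon\leq e^{-1}$. Let $\Gamma$ be the disjoint union of $\partial K_a'$ and the arcs $\Gamma_m:=\{|\sigma|=r_m\}\setminus K_a'$, $m\geq0$. Define
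\[
Jf(\sigma):=f(\sigma)-\sum_{m:\,|\sigma|<r_m}f_m\sigma^m\quad\text{on }\partial K_a'\setminus\{0\},\qquad Jf(\sigma):=f_m\sigma^m\quad\text{on }\Gamma_m.
\]
We have $|f_m|r_m^m\leq C_0e^{-m}$. On the part of $\partial K_a'$ where $r_m\leq|\sigma|<r_{m-1}$, Taylor's formula gives $|Jf|\leq C_0e^{-m}$; here $r_{-1}=\infty$. In both cases $m+1\geq(\varepsilon/|\sigma|)^{k_a}$, so
\begin{equation}\label{Jf}
|Jf(\sigma)|\leq eC_0\exp\big(-(\varepsilon/|\sigma|)^{k_a}\big)\qquad\text{on }\Gamma.
\end{equation}
Write $f(u)$ as a Cauchy integral over $\partial K_a'$, and substitute $f=Jf+\sum_mf_m\sigma^m\mathbf 1_{|\sigma|<r_m}$. In the $m$-th term, deform the path $\partial K_a'\cap\{|\sigma|<r_m\}$ to $\Gamma_m$ through the complement of $K_a'$. With the resulting orientations,
\[
f(u)=\frac1{2\pi\ii}\int_\Gamma\frac{Jf(\sigma)}{\sigma-u}\,d\sigma=\frac1{4\pi\ii}\int_\Gamma Jf(\sigma)\big(e_\sigma(u)+e_\infty(u)\big)\frac{d\sigma}\sigma.
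\]

By Proposition \ref{two}, $|\partial_u^i\partial_v^jG_{ab}|\leq C^{i+j+1}(i!)^{1+1/k_a}(j!)^{1+1/k_b}$ on $K_a'\times K_b'$. The operator $J$ in the variable $u$ commutes with $\partial_v$. By \eqref{Jf}, we can therefore apply the construction first in $u$ and then in $v$. The resulting density is
\[
O\big(\exp(-(\varepsilon/|\sigma|)^{k_a}-(\varepsilon/|\sigma'|)^{k_b})\big).
\]
Since $\int_\Gamma e^{-c|\sigma|^{-k_a}}|d\sigma|/|\sigma|<\infty$ for every $c>0$, any $c_0<\min_a\varepsilon^{k_a}$ will do.
\end{proof}

\subsection{Fredholm Pfaffian}

Let $\Omega:=\Omega_1\sqcup\Omega_2$, and let $\nu$ be the measure on $\Omega\times\Omega$ made of the four $\nu_{ab}$. Let $\cB$ be the Banach space of skew-symmetric Borel functions on $\Omega\times\Omega$ with finite norm
\[
\|Q\|:=\sup\frac{|Q(\sigma,\sigma')|}{\omega(\sigma)\omega(\sigma')}.
\]
Consider the Fredholm Pfaffian (cf.\ \cite{Ra})
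\begin{equation}\label{fredholm}
\cF(Q):=\sum_{p\geq0}\frac1{2^pp!}\int_{\Omega^{2p}}\Pf\big(Q(\sigma_i,\sigma_j)\big)_{i,j=1}^{2p}\prod_{i=1}^pd\nu(\sigma_{2i-1},\sigma_{2i}).
\end{equation}
By Hadamard's inequality, the Pfaffian in the $p$-th term is at most $(2p)^{p/2}\|Q\|^p\prod_i\omega(\sigma_i)$ in absolute value. Hence $\cF$ is entire on $\cB$ and bounded on balls. By Cauchy's inequalities, on every ball its differentials satisfy
\begin{equation}\label{DF}
|D^p\cF(Q)(Q_1,\dots,Q_p)|\leq C^{p+1}p!\,\|Q_1\|\cdots\|Q_p\|.
\end{equation}
Neither $\cB$ nor $\cF$ depends on $N_1,N_2$.

Given $u=(u_{a,i})$ with $u_{a,i}\in K_a$, put $B_a(\sigma):=\prod_ie_\sigma(u_{a,i})$ and $\|u_a\|:=\sum_i|u_{a,i}|$. Let $Q_u$ vanish on $\Omega_a\times\Omega_b$ for $a\neq b$, and on $\Omega_a\times\Omega_a$ put
\begin{equation}\label{Q}
\begin{aligned}
Q_u(\sigma,\sigma')&:=(-1)^a\,\frac{\sigma'-\sigma}{\sigma'+\sigma}\big(B_a(\sigma)B_a(\sigma')-1\big)\\
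&=(-1)^a\sum_j\big(e_\sigma(u_{a,j})-e_{\sigma'}(u_{a,j})\big)\prod_{i<j}e_\sigma(u_{a,i})e_{\sigma'}(u_{a,i}).
\end{aligned}
\end{equation}
The second line follows from the case $N_a=1$ by telescoping. It shows that there is no pole at $\sigma+\sigma'=0$. Up to sign, $Q_u$ is the generating function of the two-row Schur $Q$-functions. Proposition \ref{main} below is thus an analytic form of the expansion of a BKP tau-function in $Q$-functions (see, e.g., \cite{WY}).

\begin{lemma}\label{Qbound}
If $\|u_1\|,\|u_2\|\leq r'$, then $\|\partial_u^\alpha Q_u\|\leq C^{|\alpha|+1}|\alpha|!\,((\wt\alpha)!)^{1/n}$ for all $\alpha$. The constant $C$ depends on $r'$ but not on $N_1,N_2$.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'\in\Omega_a$ and $s:=\min(1,|\sigma|,|\sigma'|)$. We may assume that $\alpha$ involves only the variables $u_{a,i}$. Put $m=|\alpha|$. For any complex $u'$ with $\|u_a'-u_a\|\leq\delta s/2$, inequality \eqref{distance} gives
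\[
|e_\sigma(u_{a,i}')-1|\leq\frac{4|u_{a,i}'|}{\delta s},
\]
and the same holds for $\sigma'$. By the second line of \eqref{Q}, $|Q_{u'}(\sigma,\sigma')|\leq e^{C/s}$. Cauchy's inequalities on the polydisc with radii $\alpha_i\delta s/(2m)$ now give
\[
\frac{|\partial_u^\alpha Q_u(\sigma,\sigma')|}{\omega(\sigma)\omega(\sigma')}\leq\Big(\frac{2m}{\delta s}\Big)^m\exp\big(c_0+C/s-c_0s^{-k_a}\big).
\]
Since $k_a>1$, the supremum over $s$ is at most $C^{m+1}m!\,(m!)^{1/k_a}$. Finally, $(m!)^{d_a}\leq(d_am)!$.
\end{proof}

In particular, the map $u\mapsto Q_u\in\cB$ is continuous, and it is holomorphic in the interior of its domain. Setting one coordinate equal to $0$ has the same effect on $Q_u$ as omitting it.

\begin{proposition}\label{main}
For all $N_1,N_2\geq0$ and all non-zero $u_{a,i}\in K_a$ we have $\cZ=\cF(Q_u)$.
\end{proposition}

\begin{proof}
By continuity we may assume that $\Delta^*\neq0$. Suppose first that $N_1$ and $N_2$ are even. Let $F^0$ be the matrix with entries $F^0_{a_ia_j}(z_i,z_j)$. By Schur's identity, $\Pf F^0=\Delta^*$. For $\sigma\in\Omega_a$, let $\mathbf e_\sigma\in\CC^M$ have entries $\delta_{a,a_i}e_\sigma(1/z_i)$. Lemma \ref{heine} says that
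\[
F=F^0+\iint\mathbf e_\sigma\mathbf e_{\sigma'}^T\,d\nu(\sigma,\sigma').
\]
Write $\Pf F$ as the Berezin integral of $\exp(\frac12\eta^TF\eta)$ over Grassmann variables $\eta$, and expand in powers of $\nu$. By Wick's theorem, $\Pf F/\Pf F^0$ is the series \eqref{fredholm} for the kernel $-\mathbf e_\sigma^T(F^0)^{-1}\mathbf e_{\sigma'}$. We claim that this kernel is $Q_u$.

It vanishes on the mixed components, because $F^0$ is block diagonal. The $a$-th block of $F^0$ is $(-1)^{a-1}\Phi$, where $\Phi_{ij}=\kappa(u_{a,i},u_{a,j})$ and $\kappa(u,v):=\frac{v-u}{v+u}$. Note that $\kappa(u,-\sigma)=e_\sigma(u)$. Apply Schur's identity to the points $u_{a,1},\dots,u_{a,N_a},-\sigma,-\sigma'$, and compute the same Pfaffian by block elimination. After division by $\Pf\Phi$ we get
\[
\kappa(\sigma,\sigma')+\mathbf e_\sigma^T\Phi^{-1}\mathbf e_{\sigma'}=\kappa(\sigma,\sigma')B_a(\sigma)B_a(\sigma'),
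\]
where the vectors are restricted to the block. This proves the claim. By Lemma \ref{reduction} b), it proves the proposition for even sizes.

The other parities are obtained by letting $z_1=z_{1,1}$, or $z_M=z_{2,N_2}$, or both in turn, tend to infinity. Then $\cF(Q_u)$ and $\Delta^*$ tend to the corresponding expressions of smaller size. We must check the same for $\Delta^*\cZ=\Pf F$.

For a single limit, expand $\Pf F$ along the first row or the last column. By \eqref{limits}, the limit is the formula of Lemma \ref{reduction} b) for odd size. For the double limit, $F$ tends to
\[
\begin{pmatrix}0&\Psi^T&1\\-\Psi&F'&\Psi\\-1&-\Psi^T&0\end{pmatrix},
\]
where $F'$ and $\Psi=(\Psi_{a_i}(z_i))$ are formed from the remaining eigenvalues. Adding the first row and column to the last ones shows that the Pfaffian is $\Pf F'$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{sec:proof}

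We prove the four statements for the fixed admissible pair. By Lemma \ref{reduction} c), this covers the contours of Theorem \ref{t1}. Part a) is Lemma \ref{reduction} a).

\emph{Derivative bounds.} The opening of $T_a$ is less than $\pi$, so $\|u_a\|\leq C|t_{a,1}|$ with $C$ depending only on $T_a$. After enlarging the radius of $K_a$, we may apply Lemma \ref{Qbound} and Proposition \ref{main} at all the points considered in c).

Write $\partial_u^\alpha$ as a product of $m=|\alpha|\geq1$ first order derivatives. For $I\subset\{1,\dots,m\}$, let $\partial_I$ be the corresponding subproduct and $\wt I$ its weight. By Fa\`a di Bruno's formula,
\[
\partial_u^\alpha\cZ=\sum_{\{I_1,\dots,I_p\}}D^p\cF(Q_u)(\partial_{I_1}Q_u,\dots,\partial_{I_p}Q_u),
\]
where the sum is over the partitions of $\{1,\dots,m\}$. We have
\[
\prod_j(\wt I_j)!\leq(\wt\alpha)!,\qquad\sum_{\{I_1,\dots,I_p\}}p!\prod_j|I_j|!=2^{m-1}m!.
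\]
The second identity counts the orderings of $\{1,\dots,m\}$ cut into consecutive blocks. Now \eqref{DF} and Lemma \ref{Qbound} give \eqref{gevrey} with a constant independent of $N_1,N_2$. For $\alpha=0$ we use that $\cF$ is bounded on balls.

\emph{Part b).} We have just shown that $\cZ$ is Gevrey, so by (G1) it is strongly asymptotically developable. The statement about $z_{a,i}\to\infty$ follows from Proposition \ref{main}.

For even $N_1,N_2$, multiply $\Delta^*\cZ=\Pf F$ by $\prod_a\prod_{i<j}(u_{a,i}+u_{a,j})$ and take Taylor series. By Propositions \ref{two} and \ref{formal} b), the Taylor series of $\cZ$ is $\tau(Z_1,Z_2)$. The other parities follow by setting one or two coordinates equal to $0$.

For uniqueness, let $f(u_1,u')$ be Gevrey with zero Taylor series, where $u_1$ is a single coordinate. The functions $\partial_{u_1}^jf(0,u')$ are Gevrey with zero Taylor series. By induction on the number of variables they vanish. Then $f=0$ by (G3).

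\emph{Part c).} It remains to prove \eqref{remainder}. Let $H(s_1,s_2)$ be the value of $\cZ$ at the point with coordinates $s_au_{a,i}/\|u_a\|$, where $0\leq s_a\leq\|u_a\|$. If $N_a=0$, we omit $s_a$. Every derivative of $H$ is a linear combination of derivatives of $\cZ$ of the same order and weight, and the absolute values of the coefficients add up to $1$. Hence $H$ satisfies \eqref{gevrey} with the same constant as $\cZ$. Lemma \ref{taylor} with $i=j=0$ gives \eqref{remainder}.

\emph{Part d).} The norms $\|u_a\|$ are bounded along the sequence, so we can use the same $K_a$ and $\cF$ for all its terms. By \eqref{Q}, the kernels $Q_u$ are holomorphic and locally uniformly bounded on the connected set $(\PP^1\setminus K_a)^2$. Near infinity,
\[
B_a(\sigma)=\exp\Big(-\sum_{m\text{ odd}}t_{a,m}\sigma^{-m}\Big).
\]
So the Taylor coefficients of $Q_u$ at $(\infty,\infty)$ are fixed polynomials in the times. By Vitali's theorem, the kernels converge pointwise to a kernel determined by the limits of the times. The norms $\|Q_u\|$ are bounded, so dominated convergence applies to \eqref{fredholm}. \qed

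\section{Classification of the cycles}\label{sec:cl}

We now prove Theorem \ref{t2}.

\emph{Part a).} The first statement was proved in Section \ref{sec:proof}. If $j_1=j_0+1$, then $\Sigma_1$ contains the sector $\theta_{j_0}\leq\arg(\ii z)\leq\theta_{j_0+1}$. So we can choose $j_0$ such that $\Sigma_1$ contains the first ray. Then $j_2$ may take $h$ consecutive values, and every direction is within $2\pi/n$ of one of the corresponding angles $-\theta_{j_2}$. Since $h\geq4$, we have $\frac{2\pi}n<\frac{(h+2)\pi}{2n}$. Applying this to the direction of $z^2$, we find $j_2$ and $\epsilon$ such that $\Sigma_2$ contains the second ray.

For the other two parts we need the following observation:
\begin{itemize}
\item[$(*)$] For all but finitely many directions, the closed sector of opening $\pi/k_a$ bisected by that direction lies in one of the sectors $\Sigma_a$ in \eqref{sectors}.
\end{itemize}
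For $a=2$, the bisectors provided by $j_2$ are given by $|\arg z^2+\theta_{j_2}|<\pi/n$. For $a=1$, put $\psi=n(\arg(\ii z)-\theta_{j_0})$. The bisectors provided by $j_1=j_0\pm m$ are given by
\[
\frac\pi2-\frac{\pi m}h<\pm\psi<\frac\pi2-\frac{\pi(m-1)}h\quad(2\leq m\leq h/2),\qquad\frac\pi2-\frac\pi h<\pm\psi<\frac{3\pi}2+\frac\pi h\quad(m=1).
\]
In both cases, as the indices vary, these intervals miss only finitely many directions.

\emph{Part b).} For $(N_1,N_2)=(1,0)$, $(0,1)$ and $(1,1)$, the function $\cZ$ is $\Psi_1$, $\Psi_2$ and $F_{12}$ respectively. By $(*)$, the sector $\Sigma_a'$ shares a sector of opening greater than $\pi/k_a$ with one of the $\Sigma_a$. By (G3) and Proposition \ref{one}, the entire function $\Psi_a$ is the same for $\gamma_a$ as for the chain attached to this $\Sigma_a$.

The function $\Psi_a$ determines the chain. Indeed, it determines all the integrals of $x^ke^{V(x)}dx/\sqrt x$. Over $R_j$ such an integral is $e^{\ii(k+1/2)\theta_j}$ times a positive number independent of $j$, and for $0\leq j,k\leq h$ these phases form an invertible matrix of Vandermonde type. Hence
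\[
\gamma_1=(-1)^{j_0}(R_{j_0}-R_{j_1}),\qquad0<|j_0-j_1|\leq h/2,\qquad\gamma_2=\epsilon R_{j_2}.
\]
The last statement of Proposition \ref{one} gives $\Sigma_a'\subset\Sigma_a$.

Replacing $(j_2,\epsilon)$ with $(j_2\pm n,-\epsilon)$ changes neither $\gamma_2$ nor $\Sigma_2$, so we may assume that $|j_2-j_0|\leq h/2$. If $|j_2-j_1|>h/2$, then $(\gamma_1|\gamma_2)=\pm2$. For fixed $w$ and $z\to\infty$ in $\Sigma_1'$, Lemma \ref{CD} then gives
\[
F_{12}(z,w)=O(1)+\beta\,\frac{w\,z^{h/2}e^{\ii hz^n/n}}{z^h-w^2}
\]
with a constant $\beta\neq0$. The opening of $\Sigma_1'$ exceeds $\pi/n$, so the exponential grows along some ray in $\Sigma_1'$. This contradicts the boundedness of $F_{12}$. Thus the pair is admissible.

\emph{Part c).} By $(*)$ and Proposition \ref{one}, the series $\widehat\Psi_a$ is $k_a$-summable in all but finitely many directions. Ramis' Tauberian theorem \cite[Chapter 6]{Ba} says that such a series converges if its coefficients are $O(C^m(m!)^s)$ for some $s<1/k_a$. An exponent smaller than $1/n$ in \eqref{gevrey} would give such a bound. By (G3), the entire function $\Psi_a$ would then agree with the sum of $\widehat\Psi_a$ in a full neighborhood of $z=\infty$. It would be bounded there, contrary to Proposition \ref{one}. \qed

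\section{Examples and further comments}

\noindent 1) For $D_4$ we have $V(x)=-x^7/7$. In Theorem \ref{t1} we integrate over $X=e^{\pi\ii/7}(I+\ii H)$ and $Y=e^{2\pi\ii/7}H'$, where $H$ is Hermitian and $H'$ is positive definite. The sectors are $-\frac\pi{42}<\arg z_{1,i}<\frac\pi7$ and $-\frac{3\pi}7<\arg z_{2,i}<\frac\pi7$.

\medskip
\noindent 2) By the dimension constraint \cite[Section 2.1]{AM}, the genus $g$ correlators with $s$ insertions enter $\log\tau$ in weight $n(2g-2+s)$. So \eqref{remainder} estimates the error of the expansion in the Euler characteristic. Put $\rho=|t_{1,1}|+|t_{2,1}|^{2/h}$ and take $m$ close to a small multiple of $\rho^{-n}$. The error is then $O(e^{-c\rho^{-n}})$, uniformly in $N_1$ and $N_2$.

\medskip
\noindent 3) The ray $\arg z=\frac\pi{2n}$ used in \cite{AM} is a singular direction for the Borel summation of $\widehat\Psi_1$. By Section \ref{sec:cl}, the chains $R_0-R_{h/2}$ and $R_0-R_{-h/2}$ give the two lateral sums, and these sums are different.

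\medskip
\noindent 4) In our theorems the eigenvalues of each $Z_a$ share a sector. Some restriction of this kind is necessary. If $z_{a,i}^{h_a}=z_{a,j}^{h_a}$ and $z_{a,i}\neq z_{a,j}$, then $1/\cN=0$, so $\cZ=0$ for every choice of chains. Since $\tau(0)=1$, the directions of the eigenvalues cannot all be prescribed independently.

\medskip
\noindent 5) The proofs rely on the Pfaffian structure of the 2-component BKP hierarchy. They say nothing about the singularities of type $E$.

\end{document}
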